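\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stark Resonances at All Field Strengths]{Global Continuation of Resonance Clusters for the Hydrogen Atom Stark Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the Stark resonances of the hydrogen atom from the weak field limit to arbitrarily strong fields. We prove that every resonance of every cluster can be continued to all field strengths $F>0$, with at most finitely many algebraic branch points, and that it obeys the strong field law $E\sim 2^{-5/3}e^{-i\pi/3}(F\log F)^{2/3}$. There are no branch points when the first parabolic quantum number vanishes. For the ground state and for all circular states, the resonance is holomorphic in the whole cut plane of $F^2$ and satisfies an exact dispersion relation. Its perturbation series is therefore a Stieltjes series, and the Pad\'e approximants converge. This is the analog for the Stark effect of the theorem of Loeffel, Martin, Simon and Wightman on the quartic oscillator.
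\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Stark resonances beyond the weak field limit}

The resonances of the Stark hydrogen Hamiltonian
\[
H_V(F)=-\tfrac12\Delta-|x|^{-1}+Fx_1,\qquad F>0,
\]
on $L^2(\R^3)$ were defined by Herbst \cite{He} as the eigenvalues of the dilated operators
\[
H_V(F,\theta)=-\tfrac12e^{-2\theta}\Delta-e^{-\theta}|x|^{-1}+e^{\theta}Fx_1,\qquad 0<\Im\theta<\pi/3,
\]
with domain $D(\Delta)\cap D(x_1)$. He proved that for small $F$ the eigenvalue $E_N=-1/(2N^2)$ splits into a cluster of exactly $N^2$ resonances. Graffi and Grecchi \cite{GG} constructed these by separation of variables. We denote them by $E_{jkm}(F)$, where $j,k,m\geq0$ are the parabolic quantum numbers and $N=j+k+m+1$. Here $m$ is the modulus of the magnetic quantum number, so each $m>0$ occurs twice, and the first order shift is $\frac32N(j-k)F$.

Much is known for weak fields. The perturbation series is Borel summable for nonreal $F$ \cite{GG,HeS}, and results on distributional Borel summability for real $F$ are given in \cite{CGM}. The asymptotics of the widths were proved by Harrell and Simon \cite{HaS}. Hislop and Villegas-Blas \cite{HV} found the limiting distribution of a cluster as $N\to\infty$, for fields of size $N^{-10-\delta}$.

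All of these results stop at a small value of $F$, and they leave open what becomes of a cluster when the field grows. The operators are not self-adjoint, so a resonance might branch, or escape to infinity at a finite field. Benassi, Grecchi, Harrell and Simon \cite{BGHS} obtained from the separated equations the strong field behavior $\arg E\to-\pi/3$, $|E|\sim{\rm const}\,(F\log F)^{2/3}$; see also \cite{BG}. We know of no proof that the resonances of a cluster can actually be continued into that regime. Similarly, dispersion relations and Pad\'e approximants have long been used to compute the resonance from its perturbation series \cite{SACO,Re,MPN}, but the analyticity behind them has been established, to our knowledge, only near $F=0$ (compare \cite{HOS}).

For the quartic oscillator the corresponding questions were settled by Loeffel, Martin, Simon and Wightman \cite{LMSW,LM}, and for the cubic oscillator see \cite{GMM}. The Stark problem separates into two radial quartic oscillators, but these results do not apply to it. For every real field, one of the two oscillators lies on or beyond the boundary of the Loeffel--Martin sector. Beyond that boundary are the Bender--Wu branch points \cite{BW,EG}.

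In this paper we treat all field strengths. Our first result concerns every resonance of every cluster.

\begin{theorem}\label{th:all}
Each $E_{jkm}$ can be continued analytically along the whole positive axis, except for algebraic branch points at which it has finite limits. However the determinations are chosen beyond such points, only finitely many of them are met, $E_{jkm}(F)$ is a resonance of $H_V(F)$ for every $F>0$, and
\begin{equation}\label{eq:law}
E_{jkm}(F)=2^{-5/3}e^{-i\pi/3}(F\log F)^{2/3}\Big(1+\cO\Big(\frac{\log\log F}{\log F}\Big)\Big),\qquad F\to\infty .
\end{equation}
\end{theorem}

Thus no resonance is lost, and on the scale $(F\log F)^{2/3}$ every cluster concentrates at the same point. For $j=0$ we exclude branch points altogether. This covers the ground state and the lower edge of each cluster.

\begin{theorem}\label{th:edge}
For all $k,m\geq0$, the function $E_{0km}$ is real analytic on $(0,\infty)$. As $F\to\infty$, we have $E_{0km}(F)=2^{-5/3}e^{-i\pi/3}(Fb)^{2/3}$, where
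\begin{equation}\label{eq:b}
b=\log F+(3m+4)\log\log F+\log\frac{2^{3m+2}}{m!^3}-i\pi\Big(6k+\frac12\Big)+o(1).
\end{equation}
\end{theorem}

For the ground state $E_{000}$, and more generally for the circular states $E_{00m}$, we also control all complex fields.

\begin{theorem}\label{th:pade}
Let $E=E_{00m}$, $N=m+1$, and let $\gamma(F)=-2\Im E(F)>0$ be the width. Then $E$ is the boundary value of a holomorphic function on $\Im F>0$, and there
\begin{equation}\label{eq:disp}
E(F)=E_N-\frac{F^2}{\pi}\int_0^\infty\frac{\gamma(t)}{t\,(t^2-F^2)}\,dt .
\end{equation}
The Rayleigh--Schr\"odinger series is $E_N-\sum_{n\geq1}c_nF^{2n}$ with
\[
c_n=\frac1\pi\int_0^\infty\gamma(t)\,t^{-2n-1}\,dt>0 .
\]
Its diagonal Pad\'e approximants in the variable $F^2$ converge to $E$ locally uniformly for $F^2\in\C\setminus[0,\infty)$.
\end{theorem}

In particular, the perturbation series determines the position and the width of the ground state resonance at every field strength. We do not decide whether branch points really occur for $j\geq1$. We expect that they do not, and we identify the missing inequality at the end of section \ref{sec:edge}.

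The proofs have three main components. First, at every resonance one of the two oscillators lies in the closed Loeffel--Martin sector, and we control the other through an exact relation between spectral determinants. Second, a resonance can cross the boundary of this sector only finitely often as $F\to\infty$. This rests on a bound for the spacing of the oscillator resonances that is uniform through the top of the barrier. Third, for $j=0$ the logarithm of a quotient of determinants gives an integer that is conserved as the field varies and that separates the resonances from one another.

The zero counting in Proposition \ref{pr:LM} is the method of Loeffel and Martin. The relations between determinants go back to Sibuya \cite{Sib}, and their use in spectral problems to \cite{DDT,Sh}, among others. The reality of the zeros used in Proposition \ref{pr:order} is related to the equivalence with double wells found by Buslaev and Grecchi \cite{BuG}.

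\subsection{Contents}

In section \ref{sec:scale} we rescale the problem and separate variables. Section \ref{sec:osc} contains the results on the radial quartic oscillator. Theorems \ref{th:all}, \ref{th:edge} and \ref{th:pade} are proved in sections \ref{sec:all}, \ref{sec:edge} and \ref{sec:pade}, respectively. The Liouville--Green estimates are collected in the appendix, section \ref{sec:app}.

\section{Scaling and separation of variables}\label{sec:scale}

We fix $m$ throughout and write $\omega=e^{2\pi i/3}$. Let
\begin{equation}\label{eq:scale}
Z=\Big(\frac4F\Big)^{1/3},\qquad a=-\frac{EZ^2}{2},\qquad \xi=\frac{|x|+x_1}{Z},\qquad \eta=\frac{|x|-x_1}{Z}.
\end{equation}
The weak field limit is $Z\to\infty$. Let $\varphi$ be the angle about the $x_1$-axis. On functions proportional to $e^{\pm im\varphi}$, multiplication by $Z|x|$ turns $H_V(F)\psi=E\psi$ into
\[
\Big[-\partial_\xi\xi\partial_\xi+\frac{m^2}{4\xi}+a\xi+\xi^2\Big]\psi+\Big[-\partial_\eta\eta\partial_\eta+\frac{m^2}{4\eta}+a\eta-\eta^2\Big]\psi=Z\psi .
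\]
We call the first bracket $L(a)$. It is the radial quartic oscillator in the variable $2\sqrt\xi$. The substitution $\eta=e^{i\pi/3}t$ turns the second bracket into $e^{-i\pi/3}L(\omega a)$.

The equation $L(a)u=\lambda u$ has a regular solution $\phi(\xi;a,\lambda)=\xi^{m/2}w(\xi;a,\lambda)$, where $w$ is entire in all variables and $w(0;a,\lambda)=1$. It also has a recessive solution $y(\xi;a,\lambda)$, entire in $(a,\lambda)$, with
\begin{equation}\label{eq:y}
y\sim\xi^{-3/4}\exp\big(-\tfrac23\xi^{3/2}-a\xi^{1/2}\big),\qquad y'/y\sim-\xi^{1/2},\qquad \xi\to\infty .
\end{equation}
These asymptotics are uniform in closed subsectors of $|\arg\xi|<\pi$ and locally uniform in $(a,\lambda)$; see \cite[Chapter 6]{Ol}. We put $W(f,g)=\xi(fg'-f'g)$ and define the spectral determinant
\[
D(a,\lambda)=W(y,\phi).
\]
It is entire and satisfies $D(\bar a,\bar\lambda)=\overline{D(a,\lambda)}$. Its order in $\lambda$ is at most $3/4$ (section \ref{sec:app}). Its zeros are the eigenvalues of $L(a)$ on $(0,\infty)$ with the regular boundary condition at $0$. For real $a$ they are real and simple.

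The separated problem is the system
\begin{equation}\label{eq:sys}
D(a,\lambda)=0,\qquad D(\omega a,\bar\omega\mu)=0,\qquad \lambda-\mu=Z .
\end{equation}
Every solution with $Z>0$ gives a resonance $E=-2a/Z^2$. Indeed, the function
\begin{equation}\label{eq:psi}
\psi=e^{\pm im\varphi}\,\phi(e^{i\pi/6}\xi;a,\lambda)\,\phi(e^{-i\pi/6}\eta;\omega a,\bar\omega\mu)
\end{equation}
is $(x_2\pm ix_3)^m$ times an entire function of $|x|$ and $x_1$, and it decays faster than exponentially with its derivatives. It is therefore an eigenfunction of $H_V(F,i\pi/6)$ with eigenvalue $E$.

We also allow complex $Z$. The system is invariant under the \emph{reflection}
\begin{equation}\label{eq:refl}
(a,\lambda,\mu,Z)\mapsto(\bar\omega\bar a,\ \omega\bar\mu,\ \omega\bar\lambda,\ e^{-i\pi/3}\bar Z).
\end{equation}
This map reflects $a$ in the line $\omega\R$, and it sends $(F,E)$ to $(-\bar F,\bar E)$.

\section{The radial quartic oscillator}\label{sec:osc}

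\subsection{Stokes relations}

For integers $l$, the functions $y_l=y(\omega^{-l}\xi;\omega^{-l}a,\omega^l\lambda)$ solve $L(a)u=\lambda u$ on the Riemann surface of $\log\xi$. By \eqref{eq:y}, $W(y_l,y_{l+1})=2i$. Hence $y_{l-1}+y_{l+1}=T_ly_l$, where $T_l=W(y_{l-1},y_{l+1})/2i$ is entire in $(a,\lambda)$. The functions
\[
D_l(a,\lambda)=W(y_l,\phi)=e^{i\pi lm/3}D(\omega^{-l}a,\omega^l\lambda)
\]
therefore satisfy
\begin{equation}\label{eq:TQ}
D_{l-1}+D_{l+1}=T_lD_l,\qquad D_{l+3}=(-1)^mD_l .
\end{equation}
Since $y_l$ and $y_{l+1}$ are independent, $D_l$ and $D_{l+1}$ have no common zero. The first two equations of \eqref{eq:sys} say that $D_0(a,\lambda)=0=D_{-1}(a,\mu)$. We shall study the second one through the quotient
\begin{equation}\label{eq:R}
R(a,\mu)=\frac{D_0}{D_{-2}}=\omega^m\frac{D(a,\mu)}{D(\bar\omega a,\omega\mu)},\qquad R+1=\frac{T_{-1}D_{-1}}{D_{-2}} .
\end{equation}
In particular, $R(a,\mu)=-1$ at every solution of \eqref{eq:sys}.

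We need one further identity. There is a solution $\chi=p\,\phi\log\xi+\sum_{n\geq0}d_n\xi^{n-m/2}$ with $W(\chi,\phi)=1$. If $m=0$, then $p=-1$. If $m\geq1$, then $d_0=1/m$ and
\[
n(n-m)d_n=-\lambda d_{n-1}+ad_{n-2}+d_{n-3},\qquad 0<n<m,
\]
and for $n=m$ the right side equals $mp$. So $p(a,\lambda)$ is a polynomial of degree $m$ in $\lambda$, with constant leading coefficient, whose monomials $a^i\lambda^l$ have $2i+l\leq m$. Its zeros in $\lambda$ are thus $\cO(1+|a|^{1/2})$. Expanding $y_{-1}$ in $\chi$ and $\phi$ gives
\[
y_2(\xi)=y_{-1}(e^{-2\pi i}\xi)=(-1)^m\big(y_{-1}-2\pi i\,pD_{-1}\phi\big).
\]
Taking the Wronskian with $y_0$, we obtain
\begin{equation}\label{eq:mono}
(-1)^{m+1}T_1=1+\pi p\,D_0D_{-1}.
\end{equation}

\subsection{The harmonic limit}

We write $s=a^{3/2}$, with $\arg s=\frac32\arg a$. The following lemma is proved in section \ref{sec:app}.

\begin{lemma}\label{le:harm}
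As $a\to\infty$ in $|\arg a|\leq7\pi/8$, locally uniformly in $\eps\in\C$,
\[
D(a,\sqrt a\,\eps)=2^{(1-m)/2}m!\,a^{-m/4}e^{-2s/3}(8s)^{-\eps/2}\Big[\Gamma\Big(\frac{m+1-\eps}2\Big)^{-1}+o(1)\Big].
\]
\end{lemma}

By Hurwitz's theorem, the zeros in any bounded set of $\eps$ are, for large $|a|$, simple zeros $\eps_n(a)\to2n+m+1$ that depend holomorphically on $a$. For $a>0$ the min-max principle gives $\eps_n(a)=2n+m+1+\cO(a^{-3/2})$. We apply the Phragm\'en--Lindel\"of principle, in each half of the sector, to the subharmonic function
\[
\log|\eps_n(a)-2n-m-1|+\tfrac32\big(1-\tfrac8{7\pi}|\arg a|\big)\log|a| .
\]
This yields a $\delta>0$ such that
\begin{equation}\label{eq:rate}
\eps_n(a)=2n+m+1+\cO(|a|^{-\delta}),\qquad|\arg a|\leq5\pi/6 .
\end{equation}

After dividing out the zeros, the maximum principle in $\eps$ turns the error in Lemma \ref{le:harm} into a relative error. We do this for the numerator of $R$ and for its denominator, where $(a,s,\eps)$ is replaced by $(\bar\omega a,e^{-i\pi}s,-\eps)$. For $-\pi/6\leq\arg a\leq5\pi/6$ and $|\eps|\leq2n_0+m+2$, the result is
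\begin{equation}\label{eq:Ras}
\begin{split}
R(a,\sqrt a\,\eps)={}&(1+o(1))\,e^{i\pi(m+\eps)/2}\,e^{-4s/3}\,(8s)^{-\eps}\,
\frac{\Gamma(\frac{m+1+\eps}2)}{\Gamma(\frac{m+1-\eps}2)}\\
&\times\prod_{n=0}^{n_0}\frac{(\eps-\eps_n(a))(\eps+2n+m+1)}{(\eps-2n-m-1)(\eps+\eps_n(\bar\omega a))}.
\end{split}
\end{equation}

\subsection{Analyticity in the Loeffel--Martin sector}

Let $\cS$ be the closed sector $|\arg a|\leq2\pi/3$, including $a=0$, and let $\cS_+=\cS\cap\{\Im a\geq0\}$. On the ray $\xi=te^{i\sigma}$, the function $U(t)=\phi(te^{i\sigma})$ satisfies
\begin{equation}\label{eq:flux}
J(t):=t\,\Im(U'\bar U)=\int_0^t\Im\big(e^{3i\sigma}v^2+ae^{2i\sigma}v-\lambda e^{i\sigma}\big)|U(v)|^2\,dv .
\end{equation}
If $J(t)\neq0$ for all $t>0$, then $\phi$ has no zeros on this ray.

\begin{lemma}\label{le:flux}
Let $D(a,\lambda)=0$.
\begin{enumerate}
\item $\Im\lambda=X\,\Im a$ and $\Re\lambda\geq X\,\Re a+X^2$, where $X>0$ is the mean of $\xi$ in the state $\phi$. In particular, $\arg\lambda\to0$ if $\lambda\to\infty$ with $a$ bounded.
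\item If $\Im(\omega a)\geq0$, then $\Im(e^{i\pi/3}\lambda)>0$ and $\phi$ has no zeros on $\arg\xi=\pi/3$.
\item If $\Im(\bar\omega a)\leq0$, then $\Im(e^{-i\pi/3}\lambda)<0$ and $\phi$ has no zeros on $\arg\xi=-\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by taking the inner product of the equation with $\phi$. For part (2), take $\sigma=\pi/3$, $\alpha=\Im(\omega a)$ and $q=\Im(e^{i\pi/3}\lambda)$. Then $J(t)=\int_0^t(\alpha v-q)|U|^2dv$. Since $\phi$ is a multiple of $y$, \eqref{eq:y} gives $J(t)\sim-c\,e^{-2\alpha\sqrt t}$ with $c>0$. This forces $q>0$. Hence $J$ either decreases throughout, or decreases and then increases to $0$. In both cases $J<0$. Part (3) is the complex conjugate of part (2).
\end{proof}

If $\Im a\leq0$ in \eqref{eq:sys}, then $\Im\lambda\leq0$ by part (1), and $\Im\mu>0$ by part (3) applied to $(\omega a,\bar\omega\mu)$. Thus
\begin{equation}\label{eq:upper}
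\Im a\leq0\quad\Longrightarrow\quad\Im Z<0 .
\end{equation}
In particular, the resonances obtained from \eqref{eq:sys} have $\Im E<0$.

\begin{proposition}\label{pr:LM}
For $a\in\cS$, the zeros of $D(a,\cdot)$ are simple. They are the values of functions $\lambda_n(a)$, $n\geq0$, which are holomorphic near $\cS$ and increasing in $n$ for $a\geq0$. We have $\lambda_n(a)=\sqrt a\,\eps_n(a)$ for large $|a|$, and
\begin{equation}\label{eq:args}
0\leq\arg\lambda_n(a)<\pi/3,\qquad a\in\cS_+ .
\end{equation}
\end{proposition}

\begin{proof}
\noindent
1. Let $a\in\cS_+$ and $D(a,\lambda)=0$. Parts (1) and (3) of Lemma \ref{le:flux} give $0\leq\arg\lambda<\pi/3$, and show that $\phi\neq0$ on the ray $\arg\xi=-\pi/3$. The same is true on $\arg\xi=\pi/3$. This is part (2) if $\Im(\omega a)\geq0$, and otherwise the integrand in \eqref{eq:flux} is negative. By conjugation, both rays are free of zeros for all $a\in\cS$.

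\noindent
2. Let $n(a,\lambda)$ be the number of zeros of $\phi$ in $|\arg\xi|<\pi/3$. By part 1, \eqref{eq:y} and $w(0)=1$, it is finite and locally constant on $\{D=0,\ a\in\cS\}$. Suppose that $\lambda\to\infty$ with $a$ bounded. Then $\arg\lambda\to0$, and $w(t/\lambda)\to m!\,t^{-m/2}J_m(2\sqrt t)$ locally uniformly. The Bessel function has infinitely many positive zeros, so $n(a,\lambda)\to\infty$. Consequently, for each $n$, the number of zeros of $D(a,\cdot)$ with $n(a,\lambda)=n$, counted with multiplicity, is independent of $a\in\cS$.

\noindent
3. For $a=0$ and $0<|\sigma|<\pi/3$, the integrand in \eqref{eq:flux} changes sign once and $J(\infty)=0$. So the zeros of $\phi$ in the sector are real, and by Sturm's theorem the number in part 2 equals one. The implicit function theorem now gives the functions $\lambda_n$. For large $a>0$ the eigenvalues are positive, so Lemma \ref{le:harm} gives $\lambda_n=\sqrt a\,\eps_n$. This identity extends to large $a\in\cS$ by analyticity.
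\end{proof}

\subsection{The boundary of the sector}

Let $a=\omega r$ with $r\geq0$, and put $\lambda=e^{i\pi/3}z$. Define
\[
A(z)=(-1)^{m+1}e^{-i\pi m/3}D(\omega r,e^{i\pi/3}z),\qquad C(z)=D(r,-z),
\]
and $P(z)=-\pi e^{-i\pi m/3}p(\omega r,e^{i\pi/3}z)$. We write $A^*(z)=\overline{A(\bar z)}$. Then
\[
D_0=(-1)^{m+1}e^{i\pi m/3}A,\qquad D_1=e^{i\pi m/3}C,\qquad D_2=(-1)^{m+1}e^{i\pi m/3}A^* .
\]
So \eqref{eq:TQ} and \eqref{eq:mono} become
\begin{equation}\label{eq:real}
A+A^*=(1-PAA^*)\,C .
\end{equation}
The function $C$ is real on $\R$, and hence so is $P$. The zeros of $A$ are the points $z_n(r)=e^{-i\pi/3}\lambda_n(\omega r)$. By \eqref{eq:args} they satisfy $-\pi/3\leq\arg z_n<0$. They are the resonances of the oscillator with negative quartic coupling.

\begin{proposition}\label{pr:order}
The sequence $\Re z_n(r)$ is strictly increasing. Moreover,
\begin{equation}\label{eq:order}
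\Re\frac{\lambda_n(a)-\lambda_0(a)}{\sqrt a}>0,\qquad n\geq1,\quad a\in\cS\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Since $A$ has order less than one, $A(z)=A(0)\prod(1-z/z_n)$. Hence $|A|\neq|A^*|$ off the real axis. By \eqref{eq:real}, the function $T=1-PAA^*$ has only real zeros. It is nonconstant and of order less than one, so its Hadamard product shows that $|T(x-it)|$ is strictly increasing in $t>0$. As $T(z_n)=1$, distinct zeros $z_n$ have distinct real parts. These are increasing in $n$ at $r=0$, and so for all $r$ by continuity.

The left side of \eqref{eq:order} is harmonic. We have just shown that it is positive on the ray $\arg a=2\pi/3$, and by conjugation the same holds on $\arg a=-2\pi/3$. It is positive near $a=0$, and it tends to $2n$ at infinity. The minimum principle finishes the proof.
\end{proof}

\subsection{The weak field cluster}\label{ss:weak}

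For large $|a|$ with $-5\pi/6\leq\arg a\leq\pi/6$, take $\lambda=\sqrt a\,\eps_j(a)$ and $\mu=-\sqrt a\,\eps_k(\omega a)$. The system \eqref{eq:sys} reduces to
\[
Z=\sqrt a\,\big(\eps_j(a)+\eps_k(\omega a)\big)=2N\sqrt a\,(1+o(1)).
\]
By Rouch\'e's theorem, this has a unique solution $a=(Z/2N)^2(1+o(1))$ for large $|Z|$ with $-\pi/3\leq\arg Z\leq0$, and it is holomorphic in $Z$. We call it the \emph{weak field solution}. It defines $E_{jkm}(F)\to E_N$, as in \cite{GG}.

As $F\to0$, the functions \eqref{eq:psi}, suitably normalized, converge locally uniformly to the $N^2$ dilated parabolic bound states. They are therefore linearly independent for small $F$, and the $E_{jkm}$ exhaust Herbst's cluster.

\section{Continuation of the resonance clusters}\label{sec:all}

\subsection{Step 1. Local structure.}

By \eqref{eq:upper}, a solution of \eqref{eq:sys} with $Z>0$ has $0<\arg a<\pi$. Hence either this solution or its reflection \eqref{eq:refl} has $a\in\cS_+$ and $\arg Z\in\{0,-\pi/3\}$. By Proposition \ref{pr:LM}, near such a solution the system is equivalent to
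\begin{equation}\label{eq:f}
\lambda=\lambda_j(a),\qquad f_j(a,Z):=D_{-1}(a,\lambda_j(a)-Z)=0,
\end{equation}
for some index $j$. This index need not stay equal to the original quantum number.

Solutions with $a=0$ have $Z=\lambda_j(0)+e^{-i\pi/3}\lambda_k(0)$ for some $k$, and so $-\pi/3<\arg Z<0$. Thus $f_j(\cdot,Z)$ does not vanish identically for the values of $Z$ that concern us. By the Weierstrass preparation theorem, the solutions near any solution with $Z>0$ are given by finitely many convergent Puiseux series in $Z$. In particular, the solutions with a given $Z>0$ are isolated.

It follows that a continuous path of solutions on an interval $(Z_*,\infty)$, $Z_*>0$, can be continued past $Z_*$ provided it stays bounded as $Z\downarrow Z_*$. Its branch points are algebraic and isolated. To prove boundedness, we first show that the index $j$ in \eqref{eq:f} changes only finitely often.

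\subsection{Step 2. Crossings of the boundary ray.}

\begin{lemma}\label{le:cross}
For every $M>0$, only finitely many solutions of \eqref{eq:sys} have $\arg a=2\pi/3$ and $0<Z\leq M$.
\end{lemma}

\begin{proof}
\noindent
1. At such a solution $a=\omega r$, $\lambda=e^{i\pi/3}z_j(r)$ and $\mu=e^{i\pi/3}\overline{z_k(r)}$ for some $j,k$. Thus $z_j-\bar z_k=e^{-i\pi/3}Z$, and therefore
\begin{equation}\label{eq:close}
j\neq k,\qquad|\Re z_j-\Re z_k|\leq M,\qquad|\Im z_j|+|\Im z_k|\leq M .
\end{equation}
We show that \eqref{eq:close} fails for large $r$. Suppose that it holds along a sequence $r\to\infty$, and put $x=\Re z_j>0$. By Lemma \ref{le:harm}, distinct zeros of $A$ of size $\cO(\sqrt r)$ are at least $\sqrt r$ apart. Hence $x/\sqrt r\to\infty$.

\noindent
2. Let $\tau=PC^2$ and $Q=1+PCA$. From \eqref{eq:real},
\begin{equation}\label{eq:Q}
QQ^*=1+\tau,\qquad Q(z_j)=1 .
\end{equation}
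The zeros $\zeta$ of $\tau$ are $m$ points of size $\cO(\sqrt r)$ and the double zeros $-\lambda_n(r)$. Let $\rho=7/8$. We have $\lambda_n(r)\geq\lambda_n(0)$, $\lambda_n(r)\to\infty$ as $r\to\infty$, and $\sum\lambda_n(0)^{-\rho}<\infty$. Therefore
\[
\kappa:=\rho^{-1}\sum_\zeta|x-\zeta|^{-\rho}\to0 .
\]
The Hadamard product and the inequality $\log(1+u)\leq u^\rho/\rho$ give $|\tau(x+t)|\leq|\tau(x)|\,e^{\kappa|t|^\rho}$. Consider the entire function
\[
G(t)=(1+|\tau(x)|)^{-1/2}\,Q(x+t).
\]
It has order less than one, and $|G(t)|\leq e^{\kappa|t|^\rho}$ for real $t$ by \eqref{eq:Q}. The Phragm\'en--Lindel\"of principle in each half-plane gives
\[
|G(t)|\leq\exp\big(\kappa|t|^\rho/\cos(\pi\rho/2)\big),\qquad t\in\C .
\]
Along a subsequence, $G$ therefore converges locally uniformly to a constant. Now
\[
|G(0)|^2=\frac{1+\tau(x)}{1+|\tau(x)|},\qquad G(z_j-x)=\frac1{(1+|\tau(x)|)^{1/2}},\qquad|z_j-x|\leq M .
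\]
Comparing these values, we get $\tau(x)\to0$. Hence $Q(x+t)\to1$ locally uniformly in $t$.

\noindent
3. Fix a large number $\ell$ and consider the interval $I=[x-\ell,x+\ell]$. For large $r$, the function $C$ has a constant sign $\pm$ on $I$. Dividing \eqref{eq:real} by $2|A|$, we find on $I$
\[
\pm\cos\arg A=\frac{|C|}{2|A|}\mp\frac12PC|A|\geq-\frac12|Q-1|=o(1).
\]
So a continuous argument of $A$ varies by at most $\pi+o(1)$ on $I$. On the other hand, each factor $1-z/z_n$ of $A$ has a decreasing argument on $\R$. By \eqref{eq:close}, the two factors with $n=j,k$ alone decrease it by $2\pi-\cO(M/\ell)$ across $I$. This is a contradiction.

\noindent
4. Thus $r\leq r_0$ for some $r_0$. For such $r$, we have $\lambda_n\to\infty$ and $\arg\lambda_n\to0$ uniformly as $n\to\infty$. Hence $\Im z_n\to-\infty$, and \eqref{eq:close} allows only finitely many pairs $(j,k)$. For each pair, $\Im\big(e^{i\pi/3}(z_j-\bar z_k)\big)$ is real analytic on $[0,r_0]$ and is nonzero at $r=0$. It has finitely many zeros, and the lemma follows.
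\end{proof}

\subsection{Step 3. A conserved phase.}

Fix $j$ and $M$, and let $0<|Z|\leq M$, $-\pi/3\leq\arg Z\leq0$. We insert $\eps=\eps_j(a)-Z/\sqrt a$ in \eqref{eq:Ras}. By \eqref{eq:rate}, $(\eps-2j-m-1)\log s\to0$. We also use $1/\Gamma(u-j)\sim(-1)^jj!\,u$ as $u\to0$. For $|a|\geq r_j$, with $r_j$ large, and $-\pi/6\leq\arg a\leq5\pi/6$, we obtain
\[
R(a,\sqrt a\,\eps_j(a)-Z)=e^{\Psi_j(a,Z)},
\]
where
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_j={}&-\tfrac43s-\big(2j+m+\tfrac43\big)\log s+\log Z\\
&+\log\frac{j!\,(j+m)!}{2^{6j+3m+4}}+i\pi\big(2j+m+\tfrac12\big)+o(1).
\end{split}
\end{equation}
The error is holomorphic in $a$ and tends to zero as $a\to\infty$, uniformly in $Z$. We draw two conclusions for $a\in\cS_+$, increasing $r_j$ if necessary.

\begin{enumerate}
\item[(a)] Since $R=-1$ at a solution, $\Psi_j$ is constant along any continuous path of zeros of $f_j$ that stays in $|a|\geq r_j$.
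\item[(b)] Cauchy's estimate gives $\partial_s\Psi_j=-\frac43+o(1)$. Any two points of the region $\{|s|\geq r_j^{3/2},\ 0\leq\arg s\leq\pi\}$ are joined within it by a curve whose length is at most $\pi$ times their distance. So $\Psi_j(\cdot,Z)$ is injective for $|a|\geq r_j$. By \eqref{eq:R}, the zeros of $f_j(\cdot,Z)$ with $|a|\geq r_j$ are simple.
\end{enumerate}

\subsection{Completion of the proof of Theorem \ref{th:all}.}

Consider a continuous path of solutions on $(Z_*,\infty)$, $Z_*\geq0$, that starts as the weak field solution. By Lemma \ref{le:cross}, it avoids the ray $\arg a=2\pi/3$ for $Z$ close to $Z_*$. After the reflection \eqref{eq:refl}, if necessary, this part of the path lies in $\cS_+$ and satisfies \eqref{eq:f} with a fixed $j$.

Suppose that $Z_*>0$. Then $\log Z$ is bounded on this part of the path, so $\Psi_j$ is bounded at the points where $|a|=r_j$. By (a), $\Psi_j$ is bounded wherever $|a|\geq r_j$. Now \eqref{eq:Psi} shows that $a$ is bounded, and so is $\lambda=\lambda_j(a)$. By Step 1 the path continues past $Z_*$. It therefore extends to all $Z>0$, and by section \ref{sec:scale} all of its values are resonances.

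Now let $Z\to0$. Then $a\to\infty$, because a finite limit point would give a common zero of $D_0$ and $D_{-1}$. By (b), there are no branch points for small $Z$. There are none for large $Z$ either, so their number is finite. By (a), $\Psi_j$ is eventually constant. Writing $s=e^{i\pi}b/4$, we find from \eqref{eq:Psi} that
\[
b=\log F+\cO(\log\log F),\qquad a=\omega\,(b/4)^{2/3}.
\]
Undoing the reflection only replaces $b$ by $\bar b$. Finally, \eqref{eq:scale} gives
\begin{equation}\label{eq:Eb}
E=-2a/Z^2=2^{-5/3}e^{-i\pi/3}(Fb)^{2/3},
\end{equation}
which is \eqref{eq:law}. \qed

\section{Absence of branch points}\label{sec:edge}

In this section $j=0$, and we write $f=f_0$ and $\mu=\lambda_0(a)-Z$. In preparation for Theorem \ref{th:pade}, we work with complex $Z$. Let
\[
\Pi=\{a\neq0:-\pi/3<\arg a<2\pi/3\},\qquad\Sigma=\{Z\neq0:-\pi/6\leq\arg Z\leq0\}.
\]
The half-plane $\Pi$ is bounded by the line $\omega\R$.

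\subsection{Step 1. A conserved quantum number.}

Consider the simply connected set
\[
\mathcal D=(\cS_+\times\Sigma)\cup\big([0,\infty)\times\{Z\neq0:-\pi/2\leq\arg Z\leq0\}\big).
\]
We claim that $R(a,\lambda_0(a)-Z)$ is finite and nonzero on $\mathcal D$. For $a\neq0$ we have $\Re(Z/\sqrt a)\geq0$ there, so $\mu$ differs from every $\lambda_n(a)$ by \eqref{eq:order}. The same is clear for $a=0$. The zeros of the denominator are the points $\bar\omega\lambda_n(\bar\omega a)$. By the conjugate of \eqref{eq:args} they lie in the open lower half-plane, whereas $\Im\mu\geq0$. This proves the claim.

Hence $\log R$ has a continuous branch on $\mathcal D$. We choose the one that equals $\Psi_0$ for large $|a|$ and bounded $Z\in\Sigma$. At a zero $(a,Z)\in\mathcal D$ of $f$, we define the integer $\nu(a,Z)$ by
\begin{equation}\label{eq:nu}
\log R=-i\pi(2\nu+1).
\end{equation}

For $-\pi/3\leq\arg a\leq0$, and for $a=0$, we have $\omega a\in\cS_+$. The zeros of $D_{-1}(a,\cdot)$ are then the simple zeros $\mu_k(a)=\omega\lambda_k(\omega a)$. They satisfy $-\pi/3\leq\arg(-\mu_k)<0$.

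\begin{lemma}\label{le:label}
If $a\geq0$ and $Z=\lambda_0(a)-\mu_k(a)$, then $(a,Z)\in\mathcal D$ and $\nu(a,Z)=k$.
\end{lemma}

\begin{proof}
We have $-\pi/3<\arg Z<0$, so $(a,Z)\in\mathcal D$. By continuity we may take $a$ large. Put $\eps_l^*=-\eps_l(\bar\omega a)$. These points lie in the open lower half-plane, within $\cO(a^{-\delta})$ of $-(2l+m+1)$, and $\mu_k/\sqrt a=\overline{\eps_k^*}$.

Start at $\eps=\eps_0(a)-a^{-1/2}$, that is, at $Z=1$. Move $\eps$ along the real axis to $\Re\eps_k^*$, and then vertically to $\overline{\eps_k^*}$. This path stays in $\mathcal D$. Along it, the Gamma functions and the product in \eqref{eq:Ras} combine to
\[
\big(\eps_0(a)-\eps\big)\prod_{l=0}^k(\eps-\eps_l^*)^{-1}
\]
times a factor whose argument is $o(1)$. Also $\Im\eps\cdot\log s=o(1)$. Hence
\[
\Im\log R=\frac\pi2(m+\Re\eps)-\sum_{l=0}^k\arg(\eps-\eps_l^*)+o(1),
\]
with all arguments in $(0,\pi)$. This is the correct branch, since it agrees with \eqref{eq:Psi} at the starting point. At the end point, the argument is $\pi+o(1)$ for $l<k$ and is $\pi/2$ for $l=k$. The right side then equals
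\[
-\tfrac\pi2(2k+1)-k\pi-\tfrac\pi2+o(1)=-(2k+1)\pi+o(1). \qedhere
\]
\end{proof}

For zeros of $f$ with $-\pi/3\leq\arg a\leq0$, we set $\nu=k$ if $\mu=\mu_k(a)$. By Lemma \ref{le:label}, the two definitions agree for $a\geq0$. Thus \emph{$\nu$ is a locally constant function on the zero set of $f$ in $\overline\Pi\times\Sigma$.}

\subsection{Step 2. Counting the zeros.}

Let $\Sigma_0=\{Z\in\Sigma:\arg Z>-\pi/6\}$, and let $\Sigma_k=(0,\infty)$ for $k\geq1$.

\begin{proposition}\label{pr:count}
For $k\geq0$ and $Z\in\Sigma_k$, the function $f(\cdot,Z)$ has exactly one zero $a_k(Z)\in\Pi$ with $\nu=k$, and this zero is simple. For large $Z>0$ it is the weak field solution with quantum numbers $(0,k,m)$. As $Z\to0$ in $\Sigma_k$, we have $a_k(Z)\to\infty$ in $\cS_+$ and $\Psi_0(a_k(Z),Z)=-i\pi(2k+1)$.
\end{proposition}

\begin{proof}
\noindent
1. \emph{No zero with $\nu=k$ lies on $\partial\Pi$.} If $a=\omega r$, $r\geq0$, then $e^{-i\pi/3}Z=z_0-\bar z_l$ for some $l$. By Proposition \ref{pr:order}, the right side has nonpositive real part. The left side has positive real part for $Z\in\Sigma_k$, so this is impossible. If $\arg a=-\pi/3$, then $Z>0$ is excluded by \eqref{eq:upper}, which settles the case $k\geq1$. For $k=0$, we have $\omega a=\bar a$, and
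\[
e^{i\pi/6}Z=e^{i\pi/6}\lambda_0(a)+e^{-i\pi/6}\lambda_0(\bar a)
\]
is real. This is impossible for $Z\in\Sigma_0$.

\noindent
2. \emph{The zeros with $\nu=k$ are bounded when $Z$ stays in a compact subset of $\Sigma_k$.} In $\cS_+$ this follows from \eqref{eq:Psi} and \eqref{eq:nu}. For $\arg a\leq0$ it follows from $Z=\lambda_0(a)-\mu_k(a)\sim2(k+m+1)\sqrt a$.

By part 1 with $a=0$ and Step 1 of section \ref{sec:all}, $f(\cdot,Z)$ does not vanish identically. Parts 1 and 2, the local constancy of $\nu$, and Hurwitz's theorem show that the number of zeros in $\Pi$ with $\nu=k$, counted with multiplicity, does not depend on $Z\in\Sigma_k$.

\noindent
3. \emph{This number is at most one.} As $Z\to0$, the zeros tend to infinity, because $D_0$ and $D_{-1}$ have no common zero. By the last estimate in part 2, those with $\nu=k$ then lie in $\cS_+$, where they satisfy $\Psi_0=-i\pi(2k+1)$. By (b) of section \ref{sec:all}, there is at most one such zero, and it is simple.

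\noindent
4. \emph{This number is at least one.} For large $|Z|$ with $-\pi/12\leq\arg Z\leq0$, the weak field solution is a continuous family of zeros of $f$ in $\Pi$. At $\arg Z=-\pi/12$ it has $\arg a<0$ and $\mu=\mu_k(a)$. So it has $\nu=k$ throughout, and in particular for $Z>0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:edge}.}

Since the zero $a_k(Z)$ is simple and unique, it is holomorphic near every point of $\Sigma_k$. It continues the weak field solution, so $E_{0km}=-2a_k(Z)/Z^2$ is real analytic on $(0,\infty)$. For large $F$, put $s=e^{i\pi}b/4$ and $Z=(4/F)^{1/3}$ in the equation $\Psi_0=-i\pi(2k+1)$. By \eqref{eq:Psi}, it becomes
\[
b-(3m+4)\log b=\log F+\log\frac{2^{3m+2}}{m!^3}-i\pi\Big(6k+\frac12\Big)+o(1).
\]
This gives \eqref{eq:b}, and \eqref{eq:Eb} completes the proof. \qed

\medskip
For $j\geq1$, the definition of $\nu$ at real fields requires that $\lambda_j(a)-\lambda_n(a)$ never be a positive number when $0<\arg a\leq2\pi/3$. This would follow if $\Im\lambda_n(a)$ were strictly increasing in $n$ there. We have not been able to prove this monotonicity.

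\section{Analyticity in the cut plane and Pad\'e summability}\label{sec:pade}

Let $k=0$ and $a(Z)=a_0(Z)$. By Proposition \ref{pr:count}, this function is holomorphic for $-\pi/6<\arg Z\leq0$, that is, for $0\leq\arg F<\pi/2$.

\subsection{Purely imaginary fields}

We show that $a(Z)$ has a limit in $\partial\Pi$ at every point $Z_0=\rho e^{-i\pi/6}$, $\rho>0$. Write $a=e^{-i\pi/3}t$, so that $\Pi$ becomes $\Im t>0$. The function
\[
\beta(t)=e^{i\pi/6}\lambda_0(e^{-i\pi/3}t)+e^{-i\pi/6}\lambda_0(e^{i\pi/3}t)
\]
is holomorphic near $\R$ and real on $\R$. The pairs
\begin{equation}\label{eq:pair}
(a,Z)=\big(e^{-i\pi/3}t,\ e^{-i\pi/6}\beta(t)\big)
\end{equation}
are zeros of $f$. For real $t$ we have $\beta(t)>0$ by \eqref{eq:args}, so these pairs lie in $\overline\Pi\times\Sigma$. They have $\nu=0$ for $t\geq0$ by definition, and hence for all real $t$ by continuity.

As $t\to+\infty$, we have $\beta(t)\to\infty$. For $t=-r\to-\infty$, \eqref{eq:rate} gives $Z=2ie^{i\pi/3}\Im z_0(r)=o(\sqrt r)$. Since $s=-r^{3/2}$, formula \eqref{eq:Ras} then yields
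\[
1=|R|=|Z|\,\exp\big(\tfrac43r^{3/2}+\cO(\log r)\big).
\]
So $\beta(t)\to0$ as $t\to-\infty$.

It follows that there is a real $t_0$ at which $\beta-\rho$ changes sign from negative to positive. Near $t_0$ we have $\beta-\rho=u(t)^q$, where $q$ is odd and $u$ is holomorphic, real on $\R$, with $u(t_0)=0$ and $u'(t_0)>0$. If $Z\in\Sigma_0$ is close to $Z_0$, then $\Im(e^{i\pi/6}Z)>0$. Hence the equation $\beta(t)=e^{i\pi/6}Z$ has a solution near $t_0$ with $\Im t>0$. The corresponding pair \eqref{eq:pair} is a zero of $f$ with $a\in\Pi$ and $\nu=0$. By uniqueness this zero is $a(Z)$. Therefore $a(Z)\to e^{-i\pi/3}t_0$ as $Z\to Z_0$, as claimed.

By the Schwarz reflection principle, $a(Z)$ extends holomorphically to the whole sector $-\pi/3\leq\arg Z\leq0$, with $a(e^{-i\pi/3}\bar Z)=\bar\omega\,\overline{a(Z)}$. Thus $E(F)$ is holomorphic on $\{\Im F\geq0\}\setminus\{0\}$, and
\begin{equation}\label{eq:sym}
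E(-\bar F)=\overline{E(F)}.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{th:pade}}

By the identity theorem, $a(Z)$ is the weak field solution for large $|Z|$ in the whole sector. Hence $E(F)\to E_N$ as $F\to0$ in $\Im F\geq0$. As $Z\to0$, Proposition \ref{pr:count} and \eqref{eq:Psi} give $|a|=\cO(|\log|Z||^{2/3})$, uniformly in $\arg Z$. Hence $E(F)=\cO((|F|\log|F|)^{2/3})$ as $F\to\infty$ in $\Im F\geq0$.

Regard $E$ as a function of $g=F^2\in\C\setminus[0,\infty)$. By \eqref{eq:sym}, its jump across the cut at $g=t^2$ is $2i\,\Im E(t)=-i\gamma(t)$, and $\gamma>0$ by \eqref{eq:upper}. We apply Cauchy's formula to $(E-E_N)/g$ on a keyhole contour. The two estimates above show that the contributions of the small and the large circle vanish in the limit. This gives \eqref{eq:disp}. The integral converges absolutely, since for $g<0$ its integrand is positive.

We now use the following part of the Borel summability theorem of Graffi and Grecchi \cite{GG}; see also \cite{HeS}. The Rayleigh--Schr\"odinger series is asymptotic to $E(F)$ as $F\to0$ along the positive imaginary axis, and its coefficient of $F^n$ is bounded by $K^{n+1}n!$ for some constant $K$. Expand \eqref{eq:disp} on the imaginary axis. By induction and monotone convergence, all the integrals defining the $c_n$ are finite, and the series is $E_N-\sum c_nF^{2n}$.

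Thus $(E_N-E)/g$ is a Stieltjes function of $-g$ with moments $c_1,c_2,\dots$. Since $c_n\leq K^{2n+1}(2n)!$, Carleman's condition $\sum c_n^{-1/(2n)}=\infty$ holds. Under this condition, the $[n-1/n]$ Pad\'e approximants of a Stieltjes series converge to the Stieltjes function locally uniformly in the cut plane \cite[Chapter 5]{BGM}. Multiplying them by $g$ and subtracting from $E_N$ gives the $[n/n]$ approximants of $E$. \qed

\section{Appendix: Liouville--Green estimates}\label{sec:app}

The function $Y=\xi^{1/2}y$ satisfies
\[
Y''=\Big(q+\frac{m^2-1}{4\xi^2}\Big)Y,\qquad q=\xi+a-\frac\lambda\xi .
\]
We use the following form of \cite[Chapter 6, Theorem 11.1]{Ol}. Suppose that $q\notin(-\infty,0]$ on $[\xi_0,\infty)$, and let
\[
\mathcal V=\int_{\xi_0}^\infty\Big|q^{-1/4}(q^{-1/4})''-\frac{m^2-1}{4\xi^2}\,q^{-1/2}\Big|\,d\xi .
\]
Then, for $\xi\geq\xi_0$,
\begin{equation}\label{eq:LG}
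Y=q^{-1/4}\exp\Big(-\tfrac23(\xi+a)^{3/2}+\int_\xi^\infty\big(\sqrt{q(t)}-\sqrt{t+a}\big)dt\Big)(1+e(\xi)),
\end{equation}
where $|e|$ and $|q^{-1/2}e'|$ are at most $\exp(\mathcal V)-1$. The normalization in \eqref{eq:LG} is that of \eqref{eq:y}.

\begin{proof}[Proof of Lemma \ref{le:harm}]
Let $\lambda=\sqrt a\,\eps$ with $\eps$ bounded, and let $\xi_0=X|a|^{-1/2}$ with $X$ large. For $\xi>0$ we have $|\arg(\xi+a)|\leq7\pi/8$ and $|\xi+a|\geq c(\xi+|a|)$. Hence $q=(\xi+a)(1+\cO(1/X))$ on $[\xi_0,\infty)$. From $q'=1+\lambda/\xi^2$ and $q''=-2\lambda/\xi^3$, we get $\mathcal V=\cO(X^{-1}+|a|^{-3/2})$.

Put $v=\sqrt a\,\xi$, and let $a\to\infty$ with $|v|=X$ fixed. Then $\frac23(\xi+a)^{3/2}=\frac23s+v+o(1)$. The integral in \eqref{eq:LG} equals
\[
-\int_\xi^\infty\frac{\lambda\,dt}{2t\sqrt{t+a}}+\cO(X^{-1})=-\frac\eps2\log\frac{4s}{v}+\cO(X^{-1})+o(1).
\]
Therefore
\[
\widetilde Y(v):=a^{1/4}e^{2s/3}(8s)^{\eps/2}\,Y=e^{-v}(2v)^{\eps/2}\big(1+\cO(|v|^{-1})+o(1)\big),
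\]
and $d\widetilde Y/dv$ is bounded for fixed $|v|$. In the variable $v$, the equation converges to
\[
\widetilde Y''=\Big(1-\frac\eps v+\frac{m^2-1}{4v^2}\Big)\widetilde Y .
\]
Pass to any subsequence along which $\arg a$, $\eps$ and the Cauchy data of $\widetilde Y$ at one point converge. The limit of $\widetilde Y$ is asymptotic to $e^{-v}(2v)^{\eps/2}$ on a ray in the right half-plane. It is thus the Whittaker function $W_{\eps/2,m/2}(2v)$.

Likewise, the power series of $\phi$ shows that $(2\sqrt a)^{(m+1)/2}\xi^{1/2}\phi\to M_{\eps/2,m/2}(2v)$. Now $D$ is the ordinary Wronskian of $Y$ and $\xi^{1/2}\phi$. The Wronskian of $W_{\eps/2,m/2}$ and $M_{\eps/2,m/2}$ is $m!/\Gamma(\frac{m+1-\eps}2)$. Collecting the factors gives the lemma.
\end{proof}

Finally, we bound the order of $D(a,\cdot)$. For fixed $a$ and large $|\lambda|$, take $\xi_0=K|\lambda|^{1/2}$ with $K$ large. Then \eqref{eq:LG} bounds $y$ and $y'$ at $\xi_0$ by $\exp\cO(|\lambda|^{3/4})$. The function $w$ solves the Volterra equation
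\[
w(\xi)=1+\int_0^\xi t^{-m-1}\int_0^tu^m(u^2+au-\lambda)\,w(u)\,du\,dt .
\]
Iteration gives $|w|\leq\exp(2\sqrt{\Lambda\xi_0})$ on $[0,\xi_0]$, where $\Lambda=\cO(|\lambda|)$ is the maximum of $|u^2+au-\lambda|$ on this interval. Hence $\phi$ and $\phi'$ are also bounded by $\exp\cO(|\lambda|^{3/4})$ at $\xi_0$. Evaluating the Wronskian there shows that $D(a,\cdot)$ has order at most $3/4$.

\end{document}
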